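\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\vol}{vol}
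\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Spec}{Spec}

\title[Anticanonical volumes of Fano fibrations]{The optimal product
inequality for anticanonical volumes of Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a variety with nef anticanonical divisor, fibered over a
$d$-dimensional variety $T$ with klt Fano general fiber $F$. We prove that the
anticanonical volume of $X$ exceeds that of $F\times T$ by a factor of at most
$\max\{1,\delta^{(d)}(F)^{-d}\}$, where $\delta^{(d)}$ is the stability
threshold defined by $d$-th moments. For $d\geq 2$ this factor is optimal for
every $F$. We assume neither flatness nor any bound on the singularities of the
special fibers. For $K$-semistable fibers we obtain a sharp bound that extends
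a theorem of Codogni and Patakfalvi from $\bP^1$ to arbitrary bases. We also
show that the CM class is pseudo-effective for non-flat fibrations, and we
characterize the condition $\alpha(F)\geq 1$ by a volume inequality. The main
results hold for pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{All varieties are defined over the complex numbers.}

\subsection{Main theorem}

The Minimal Model Program turns a uniruled variety into a fibration whose
general fiber is a Fano variety. The classification of such varieties therefore
requires one to control the invariants of the total space by those of the fiber
and of the base. We consider this problem for the anticanonical volume.

Codogni and Patakfalvi \cite{CP21} showed that the Chow--Mumford (CM) line
bundle of a flat family with $K$-semistable Fano general fiber is
pseudo-effective. Their goal was the projectivity of the $K$-moduli space, which
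has since been proved \cite{XZ20,LXZ22}. They also found a consequence for
classification \cite[Section 1.3]{CP21}. If a Fano variety $X$ is fibered over
$\bP^1$ with $K$-semistable general fiber $F$ of dimension $n$, then
\begin{equation}\label{eq:CP}
\vol(-K_X)\leq 2(n+1)\vol(-K_F)=\vol(-K_{F\times\bP^1}).
\end{equation}
At the end of \cite[Section 1.2]{CP21} they suggest studying Mori fiber spaces
over bases of higher dimension, where flatness is no longer available.

Over such bases the product need not have the largest volume, even if the fibers
are $K$-semistable. The Fano threefold $\bP_{\bP^2}(\sO\oplus\sO(2))$ has volume
$62$, while $\bP^1\times\bP^2$ has volume $54$. We show that the excess is
governed by a stability threshold that depends on the dimension of the base.

Let $(F,\Delta_F)$ be a Fano pair, that is, a projective klt pair with
$L_F:=-(K_F+\Delta_F)$ ample. For a prime divisor $E$ over $F$ with log
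discrepancy $A(E)$, and for an integer $p\geq 1$, set
\[
S^{(p)}(E):=\frac{p}{\vol(L_F)}\int_0^\infty x^{p-1}\vol(L_F-xE)\,dx,
\qquad
\delta^{(p)}(F,\Delta_F):=\inf_E\frac{A(E)}{S^{(p)}(E)^{1/p}}.
\]
These thresholds are due to K.~Zhang \cite{Zha22}. The first one is the usual
$\delta$-invariant, so $K$-semistability means $\delta^{(1)}\geq1$ \cite{BJ20}.
As $p$ grows, they decrease to Tian's $\alpha$-invariant. We write
\[
\kappa_p(F,\Delta_F):=\max\bigl\{1,\ \delta^{(p)}(F,\Delta_F)^{-p}\bigr\}.
\]

By a \emph{Fano fibration} $f\colon (X,\Delta)\to T$ we mean a surjective
morphism with connected fibers from a normal projective pair to a normal
projective variety, such that the general fiber $(X_t,\Delta_t)$ is a Fano pair.
No condition is imposed on the other fibers. We always write
\[
d:=\dim T\geq 1,\qquad n:=\dim X-d\geq 1,\qquad v:=\vol(-K_{X_t}-\Delta_t).
\]

\begin{theorem}\label{thm:main}\leavevmode
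\begin{enumerate}
\item\label{itm:bound} {\scshape Product inequality:} Let
$f\colon (X,\Delta)\to T$ be a Fano fibration such that $-(K_X+\Delta)$ is nef.
Assume that $\kappa_d(X_t,\Delta_t)\leq\kappa$ for a Zariski dense set of closed
points $t\in T$. Then
\begin{equation}\label{eq:main}
\vol(-K_X-\Delta)\ \leq\ \kappa\binom{n+d}{d}\,v\,\vol(-K_T).
\end{equation}
\item\label{itm:sharp} {\scshape Optimality:} Let $(F,\Delta_F)$ be any Fano
pair, let $d\geq2$, and let $\kappa<\kappa_d(F,\Delta_F)$. Then there is a Fano
fibration with general fiber $(F,\Delta_F)$ for which \eqref{eq:main} fails. Its
total space is a Fano pair, and its base is a weighted projective space of
dimension $d$.
\end{enumerate}
\end{theorem}

For $\kappa=1$ the right side of \eqref{eq:main} is the volume of the product of
the fiber and the base. Thus for $d\geq2$ the number $\min\{1,\delta^{(d)}\}$ is
determined by the volumes of the Fano pairs that are fibered with general fiber
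$(F,\Delta_F)$.

\subsection{Technical statements}

Inequality \eqref{eq:main} has a counterpart for the cycles
$f_*\bigl((-K_X-\Delta)^{n+p}\bigr)$ in every codimension $p$.

\begin{theorem}\label{thm:cycles}
Let $f\colon (X,\Delta)\to T$ be a Fano fibration such that $L:=-(K_X+\Delta)$
is nef, and let $1\leq p\leq d$. Assume that $\kappa_p(X_t,\Delta_t)\leq\kappa$
for a Zariski dense set of closed points. Then for every ample divisor $H$ on
$T$,
\[
L^{n+p}\cdot f^*H^{d-p}\ \leq\ \kappa\binom{n+p}{p}\,v\,
\frac{(-K_T\cdot H^{d-1})^p}{(H^d)^{p-1}}.
\]
\end{theorem}

The case $p=1$ concerns the CM class. Here the same method removes the flatness
assumption from the pseudo-effectivity theorem of \cite{CP21}.

\begin{theorem}\label{thm:CM}
Let $f\colon (X,\Delta)\to T$ be a Fano fibration, not necessarily flat. Assume
that $T$ is smooth, that $-(K_{X/T}+\Delta)$ is $f$-ample, and that the general
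fiber is $K$-semistable. Then
$\lambda_{f,\Delta}:=-f_*\bigl((-K_{X/T}-\Delta)^{n+1}\bigr)$ is
pseudo-effective.
\end{theorem}

\subsection{Boundedness of the volume}

For $K$-semistable fibers the constant in Theorem~\ref{thm:main} is bounded in
terms of the dimensions. Taking $T=\bP^1$ below gives back \eqref{eq:CP}.

\begin{corollary}\label{cor:Kss}
Let $f\colon (X,\Delta)\to T$ be a Fano fibration with $K$-semistable general
fiber, such that $-(K_X+\Delta)$ is nef. Then
\[
\vol(-K_X-\Delta)\ \leq\ (n+1)^d\,v\,\vol(-K_T)\ \leq\ (n+1)^{n+d}\vol(-K_T).
\]
For every $n$ and every smooth $T$ with $-K_T$ nef, there is a fibration over
$T$ for which both inequalities are equalities.
\end{corollary}

\begin{corollary}\label{cor:towers}
Let $X=X_s\to X_{s-1}\to\dots\to X_0=\Spec\bC$ be smooth projective morphisms
whose general fibers are $K$-semistable Fano manifolds. If $-K_X$ is nef and
$N:=\dim X\geq2$, then
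\[
\vol(-K_X)\leq\tfrac98\cdot 2^{N(N+1)/2}.
\]
This bound is attained for every $N\geq2$.
\end{corollary}

\subsection{Byproduct statements}

If the total space is not required to have nef anticanonical divisor, then the
relevant invariant of the fiber is the $\alpha$-invariant.

\begin{theorem}\label{thm:alpha}\leavevmode
\begin{enumerate}
\item\label{itm:alpha1} Let $f\colon (X,\Delta)\to T$ be a Fano fibration such
that $\alpha(X_t,\Delta_t)\geq1$ for a Zariski dense set of closed points. Then
\eqref{eq:main} holds with $\kappa=1$.
\item\label{itm:alpha2} Let $(F,\Delta_F)$ be a Fano pair with
$\alpha(F,\Delta_F)<1$. Then there are Fano fibrations $(X,\Delta)\to\bP^1$ with
general fiber $(F,\Delta_F)$, with $(X,\Delta)$ klt, and with
$\vol(-K_X-\Delta)$ arbitrarily large.
\end{enumerate}
\end{theorem}

\begin{remark}
Our results are narrower in scope than those of \cite{CP21}. They concern the
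application to classification and add nothing about the $K$-moduli space. We do
not treat bigness of the CM class for non-flat fibrations. We also do not
determine the best constant for a given fiber when $d=1$, or when $X$ is required
to be smooth.
\end{remark}

\subsection{Similar results in other contexts}

For fibrations with base and fiber of general type, Kawamata \cite{Kaw07} proved
that the canonical volume of the total space is at least that of the product. On
the anticanonical side, Ejiri and Gongyo \cite{EG19} and Chang \cite{Cha23}
proved subadditivity statements for the Iitaka dimension. Volumes of Mori fiber
spaces have been bounded in terms of the singularities of the total space, see
\cite{Jia18,Bir23,BDY26}. In contrast, \eqref{eq:main} involves only the general
fiber and the base.

Two of our tools come directly from the work on the CM line bundle. The use of
Harder--Narasimhan filtrations to lift divisors from a fiber is due to
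\cite{CP21}. Xu and Zhuang \cite{XZ20} bounded the log canonical slope of the
resulting filtration, and compared the filtration with a valuation by a
convexity argument. Lemma~\ref{lem:separation} and Step~1 of
Proposition~\ref{prop:curve} are variants of their arguments. The additional
point here is that nefness turns this comparison into a convex combination, which
controls all moments at once. Our count of sections is a form of the
Le~Potier--Simpson estimate \cite[Section 3.3]{HL10}.

\subsection{Outline of the proof}

\subsubsection{The inequality.}
We restrict the fibration to a complete intersection curve $C$ in a birational
model of $T$. Let $b$ be the degree of the anticanonical divisor of the base on
$C$, corrected by an exceptional divisor. Expanding sections in the $d-1$
directions normal to $C$ bounds the volume of $X$ by the $d$-th moment of the
Harder--Narasimhan slopes of the direct images on $C$.

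By semi-positivity, the sections of normalized slope at least $t>b$ define a
non-klt linear series on the fiber. This produces a divisor $E$ over the fiber
along which they all vanish to high order. By nefness, the sections of slope at
least $-\varepsilon$ have no common zero. A convexity argument then shows that,
up to an arbitrarily small error, a section of normalized slope $x$ and
normalized order $y$ along $E$ satisfies
\[
\frac xt\leq(1-\theta)+\theta\,\frac{y}{A(E)}
\]
for a fixed $\theta\in[0,1]$. Taking $d$-th powers and averaging gives the
constant $\kappa_d$.

\subsubsection{Optimality.}
The same convexity argument shows that $\kappa_d$ is approximated by lc places of
complements. Such a divisor defines a test configuration of the fiber. We spread
it out over a weighted projective space, with weights chosen so that the
anticanonical divisor of the total space is barely ample.

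\subsection{Organization of the paper}

Sections~\ref{sec:notation}--\ref{sec:ancillary} contain notation and preliminary
statements. The main estimate is proved in Section~\ref{sec:semipos}. The
statements of the introduction are proved in the following places.

\smallskip
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Statement} & \textbf{Proof}\\ \hline
Theorem~\ref{thm:main}(\ref{itm:bound}), Theorem~\ref{thm:cycles},
Theorem~\ref{thm:CM}, Theorem~\ref{thm:alpha}(\ref{itm:alpha1})
& Section~\ref{sec:proof}\\ \hline
Corollary~\ref{cor:Kss}, Corollary~\ref{cor:towers}
& Section~\ref{sec:volume}\\ \hline
Theorem~\ref{thm:main}(\ref{itm:sharp}), Theorem~\ref{thm:alpha}(\ref{itm:alpha2})
& Section~\ref{sec:examples}\\ \hline
\end{tabular}
\end{center}

\section{Notation}\label{sec:notation}

We follow \cite{KM98}. A \emph{pair} $(X,\Delta)$ consists of a normal variety
and an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier. A
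\emph{fibration} is a surjective morphism with connected fibers between normal
projective varieties. The volume of a Weil $\bQ$-divisor $D$ on a normal
projective variety of dimension $d$ is $\limsup_m d!\,h^0(mD)/m^d$. In particular
$K_T$ need not be $\bQ$-Cartier in Theorem~\ref{thm:main}. We write
$x_+:=\max\{x,0\}$. Projective bundles parametrize quotients.

The proofs take place in the following situation. It allows some negative
vertical coefficients, which appear when the base is modified.

\begin{notation}\label{not:setup}
Let $g\colon Y\to B$ be a fibration of relative dimension $n$ onto a smooth
variety of dimension $d$. Let $\Gamma$ and $N$ be $\bQ$-divisors on $Y$ and $B$
such that
\[
L:=g^*N-K_{Y/B}-\Gamma
\]
is $\bQ$-Cartier. We assume the following.
\begin{enumerate}
\item\label{itm:U} There is a dense open set $U\subseteq B$ over which $g$ is
flat, $\Gamma$ is effective and contains no fiber, and all the fibers
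$(Y_t,\Gamma_t)$ are Fano pairs. Their anticanonical volume is denoted by $v$.
\item\label{itm:coeff} If a prime divisor $Q\subset Y$ maps onto a prime divisor
$P\subset B$, then $\mult_Q\Gamma\geq 1-\mult_Qg^*P$.
\end{enumerate}
\end{notation}

\section{Moments of filtrations}\label{sec:moments}

\subsection{Definitions}

Let $(F,\Delta_F)$ be a Fano pair of dimension $n$. Set $R_m:=H^0(F,mL_F)$ and
$N_m:=\dim R_m$. Here $m$ runs through the positive multiples of a fixed,
sufficiently divisible integer. A \emph{filtration} $\sF$ consists of decreasing,
left continuous filtrations $(\sF^aR_m)_{a\in\bR}$ that equal $R_m$ for $a\ll0$
and $0$ for $a\gg0$, and that satisfy
$\sF^aR_m\cdot\sF^{a'}R_{m'}\subseteq\sF^{a+a'}R_{m+m'}$. Let
$a_{m,1},\dots,a_{m,N_m}$ be its jumping numbers on $R_m$, counted with
multiplicity, and set
\[
S^{(p)}(\sF):=\limsup_{m\to\infty}\frac1{N_m}\sum_i
\Bigl(\frac{a_{m,i}}m\Bigr)_+^p
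=\limsup_{m\to\infty}\int_0^\infty px^{p-1}\,\frac{\dim\sF^{mx}R_m}{N_m}\,dx .
\]
We denote the base ideal of $\sF^{mx}R_m$ by $\fb^x_m$. For fixed $x$ these
ideals form a graded sequence. We call $\sF$ \emph{non-negative} if for every
$x<0$ there is an $m$ with $\fb_m^x=\sO_F$.

A prime divisor $E$ over $F$ defines the filtration
$\sF_E^aR_m:=\{s\mid\ord_E(s)\geq a\}$. The distributions of its normalized
jumping numbers converge to a compactly supported probability measure $\nu_E$,
and
\[
S^{(p)}(\sF_E)=S^{(p)}(E)=\int x^p\,d\nu_E .
\]
The measure $\nu_E$ is the image of the normalized Lebesgue measure of a convex
body in $\bR^n$ under a non-negative concave function \cite{BC11,BJ20}. If
$\tau(E)$ is the maximum of its support, then
$\alpha(F,\Delta_F)=\inf_EA(E)/\tau(E)>0$. In particular $\kappa_p$ is finite,
and it equals $1$ when $\alpha\geq1$.

For a graded sequence $\fb_\bullet$ of ideals that are not all zero, put
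$\ord_E(\fb_\bullet):=\inf_m\ord_E(\fb_m)/m$. We use the formula
\begin{equation}\label{eq:lct}
\sup_m\ m\cdot\lct(F,\Delta_F;\fb_m)=\inf_E\frac{A(E)}{\ord_E(\fb_\bullet)},
\end{equation}
for which see \cite{JM12}, \cite[Section 1]{BJ20} and \cite[Chapter 1]{Xu25}.

\subsection{Comparison with a divisor}

\begin{lemma}\label{lem:separation}
Let $\sF$ be a non-negative filtration, let $E$ be a prime divisor over $F$, and
let $t,c>0$. Assume that $\ord_E(s)\geq mc$ for all $m$ and all
$s\in\sF^{mt}R_m$. Then
\[
S^{(p)}(\sF)\leq t^p\max\Bigl\{1,\ \frac{S^{(p)}(E)}{c^p}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $K\subseteq\bR^2$ be the closure of the set of points
$\bigl(a/m,\ord_E(s)/m\bigr)$ with $0\neq s\in\sF^aR_m$. Taking products of
powers of sections shows that $K$ is convex. Since $\sF$ is non-negative,
$(0,0)\in K$. By assumption $K$ is disjoint from the open quadrant
$\{x>t,\ y<c\}$. Separating these two convex sets by a line, we find
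$\xi,\eta\geq0$, not both zero, such that
\[
\xi(x-t)\leq\eta(y-c)\qquad\text{for all }(x,y)\in K.
\]
Evaluating at the origin gives $\eta c\leq\xi t$. Hence $\xi>0$, and
$\theta:=\eta c/(\xi t)$ lies in $[0,1]$. The inequality becomes
$x/t\leq(1-\theta)+\theta y/c$. As $u\mapsto u_+^p$ is convex and non-decreasing,
\begin{equation}\label{eq:convex}
(x/t)_+^p\leq(1-\theta)+\theta\,(y/c)^p\qquad\text{for all }(x,y)\in K.
\end{equation}
Choose a basis $s_1,\dots,s_{N_m}$ of $R_m$ with $s_i\in\sF^{a_{m,i}}R_m$. For
every $a$, at most $\dim\sF_E^aR_m$ of the $s_i$ have order at least $a$ along
$E$. Therefore
\[
\limsup_{m\to\infty}\frac1{N_m}\sum_i\Bigl(\frac{\ord_E(s_i)}m\Bigr)^p
\leq S^{(p)}(E).
\]
Averaging \eqref{eq:convex} over the $s_i$ now gives
$S^{(p)}(\sF)/t^p\leq(1-\theta)+\theta S^{(p)}(E)/c^p$.
\end{proof}

\subsection{Lc places of complements}

A prime divisor over $F$ is an \emph{lc place of a complement} if it is an lc
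place of an lc pair $(F,\Delta_F+D)$ with $0\leq D\sim_\bQ L_F$.

\begin{proposition}\label{prop:complement}
If $\kappa_p(F,\Delta_F)>1$, then $\kappa_p(F,\Delta_F)$ is the supremum of
$S^{(p)}(E')/A(E')^p$ over all lc places $E'$ of complements.
\end{proposition}

\begin{proof}
Fix $1<\kappa<\kappa_p(F,\Delta_F)$. Choose a prime divisor $E$ with
$S^{(p)}(E)>\kappa t^p$, where $t:=A(E)\in\bQ$. Take $m$ such that $R_m$
generates $\bigoplus_lR_{lm}$, and define a filtration of this algebra by
\[
\sG^aR_{lm}:=\sum_{a_1+\dots+a_l\geq a}\sF_E^{a_1}R_m\cdots\sF_E^{a_l}R_m .
\]
It is non-negative and contained in $\sF_E$. The space $\sG^{lmx}R_{lm}$ contains
the image of the $l$-th symmetric power of $\sF_E^{mx}R_m$. For $0<x<\tau(E)$,
the volume of the series formed by these images tends to $\vol(L_F-xE)$ as
$m\to\infty$. This is Fujita approximation for graded linear series
\cite[Theorem 3.5]{LM09}. By Fatou's lemma we may therefore fix $m$ so that
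\begin{equation}\label{eq:G}
S^{(p)}(\sG)>\kappa t^p .
\end{equation}

Let $\fb_{lm}$ be the base ideal of $\sG^{lmt}R_{lm}$. By \eqref{eq:G} these
ideals are not all zero. Choose a basis of $R_m$ adapted to $\sF_E$. The algebra
$\bigoplus_l\sG^{lmt}R_{lm}$ is spanned by the monomials in this basis whose
exponents satisfy one rational linear inequality. By Gordan's lemma it is
finitely generated. Hence there is an $l$ such that $\fb_{klm}=\fb_{lm}^k$ for
all $k\geq1$.

Set $\gamma:=lm\cdot\lct(F,\Delta_F;\fb_{lm})$. Since
$\ord_E(\fb_{lm})\geq lmA(E)$, we have $\gamma\leq1$. Let $E'$ be a prime divisor
computing this log canonical threshold. Then
\[
\ord_{E'}(\fb_\bullet)=A(E')/\gamma\geq A(E').
\]
Lemma~\ref{lem:separation} with $c=A(E')$, together with \eqref{eq:G}, gives
$S^{(p)}(E')>\kappa A(E')^p$.

Finally, let $G$ be a general member of the linear system $\sG^{lmt}R_{lm}$ and
let $G'$ be a general member of $|lmL_F|$. Put
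$D:=\frac1{lm}\bigl(\gamma G+(1-\gamma)G'\bigr)$. By Bertini's theorem on a log
resolution, $(F,\Delta_F+D)$ is lc and has $E'$ as an lc place.
\end{proof}

\section{Growth of sections of vector bundles over curves}\label{sec:growth}

Let $C$ be a smooth projective curve of genus $g_C$, and let $\sE$ be a vector
bundle on $C$. Denote by $\sF^a\sE$ the largest member of the Harder--Narasimhan
filtration all of whose slopes are at least $a$. The \emph{slopes} $\mu_i$ of
$\sE$ are those of the graded pieces, each repeated according to its rank. We use
the following standard facts, see \cite[Section 1.3]{HL10} and
\cite[Section 5]{CP21}.
\begin{itemize}
\item Every homomorphism $\sE\to\sE'$ maps $\sF^a\sE$ into $\sF^a\sE'$.
\item We have $\sF^a\sE\otimes\sF^{a'}\sE'\subseteq\sF^{a+a'}(\sE\otimes\sE')$.
\item If all slopes of $\sE$ are at least $2g_C$, then $\sE$ is globally
generated.
\end{itemize}

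\begin{lemma}\label{lem:count}
Let $H$ be a divisor of degree $h>0$ on $C$, and let $p\geq1$. For
$j\in\bN^{p-1}$ write $|j|$ for the sum of its entries. Then
\[
\sum_{j\in\bN^{p-1}}h^0\bigl(C,\sE(-|j|H)\bigr)\leq
\frac1{p!\,h^{p-1}}\sum_i\bigl(\mu_i+1+(p-1)h\bigr)_+^p .
\]
\end{lemma}

\begin{proof}
A semistable bundle of negative slope has no sections. If its rank is $r$ and its
slope is $\mu\geq0$, then twisting down by $\lfloor\mu\rfloor+1$ points shows
that it has at most $r(\mu+1)$ independent sections. Hence
$h^0(\sE(-|j|H))\leq\sum_i(\mu_i+1-h|j|)_+$.

The function $j\mapsto(x-h|j|)_+$ is non-increasing in each variable. So its sum
over $\bN^{p-1}$ is at most its integral over $[-1,\infty)^{p-1}$. This integral
equals $(x+(p-1)h)_+^p/(p!\,h^{p-1})$.
\end{proof}

\section{Ancillary statements}\label{sec:ancillary}

\subsection{Birational models of the base}

The next lemma replaces flatness. It is important that one exceptional divisor
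works for all higher models of the base.

\begin{lemma}\label{lem:models}
Let $f\colon (X,\Delta)\to T$ be a Fano fibration. There are a projective
resolution $\rho_0\colon T_0\to T$ and an effective $\rho_0$-exceptional
$\bQ$-divisor $E_0$ with the following properties.
\begin{enumerate}
\item The main component of $X\times_TT_0$ is flat over $T_0$.
\item Let $\rho\colon B\to T_0$ be a birational morphism from a smooth projective
variety. Let $Y$ be the normalization of the main component of $X\times_TB$, with
projections $\pi\colon Y\to X$ and $g\colon Y\to B$. Define $\Gamma$ by
\[
K_{Y/B}+\Gamma=\pi^*(K_X+\Delta)+g^*\rho^*(E_0-K_{T_0}),
\]
using compatible canonical divisors. Then $\Gamma$ satisfies conditions
\textup{(\ref{itm:U})} and \textup{(\ref{itm:coeff})} of
Notation~\textup{\ref{not:setup}}.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence of $T_0$ with the first property follows from the flattening
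theorem \cite{RG71} and resolution of singularities. Let $X_0$ be the
normalization of the main component of $X\times_TT_0$. The morphism
$f_0\colon X_0\to T_0$ is equidimensional. Write the pullback of $K_X+\Delta$ to
$X_0$ as $K_{X_0}+\Delta_0$.

Outside a subset of $T$ of codimension at least $2$, both $T_0\to T$ and
$X_0\to X$ are isomorphisms. So every component of $\Delta_0$ with negative
coefficient lies over this subset. By equidimensionality it maps onto a
$\rho_0$-exceptional divisor. Hence we can choose $E_0$ such that
$\Gamma_0:=\Delta_0+f_0^*E_0$ is effective.

Let $\sigma\colon Y\to X_0$ be the induced morphism. Then
$K_{Y/B}+\Gamma=\sigma^*(K_{X_0/T_0}+\Gamma_0)$. Condition (\ref{itm:U}) holds
because $g$ agrees with $f$ over a dense open set.

For condition (\ref{itm:coeff}), let $Q\subset Y$ be a prime divisor mapping onto
a prime divisor $P\subset B$, and set $e:=\mult_Qg^*P$. Fix a closed point of
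$\rho(P)$. The fiber of $f_0$ over it has dimension $n$, so there are $n+1$
sections of a very ample line bundle on $X_0$ with no common zero on this fiber.
Over a neighborhood $V$ of the point, they define a finite surjective morphism
$\phi\colon f_0^{-1}V\to\bP^n\times V$. It induces a finite surjective morphism
$\psi\colon g^{-1}\rho^{-1}V\to\bP^n\times\rho^{-1}V$.

By the ramification formula, the divisor $\Gamma_0+\Ram(\phi)$ is
$\bQ$-Cartier. It is effective, and over $V$ we have
\[
\Gamma=\sigma^*\bigl(\Gamma_0+\Ram(\phi)\bigr)-\Ram(\psi).
\]
As $\psi$ is finite, it maps $Q$ onto $\bP^n\times P$, with ramification index
$e$. Thus $\mult_Q\Ram(\psi)=e-1$, and $\mult_Q\Gamma\geq1-e$.
\end{proof}

\subsection{Semi-positivity over a curve}

We use the nefness of the moduli part of the canonical bundle formula in the
following form.

\begin{theorem}[{\cite[Theorem 2]{Kaw98}, \cite{Amb04}}]\label{thm:cbf}
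Let $g\colon Z\to C$ be a fibration onto a smooth curve. Let $\Theta$ be a
$\bQ$-divisor on $Z$ such that $K_{Z/C}+\Theta\sim_\bQ g^*M$ for a $\bQ$-divisor
$M$ on $C$. Assume that over a dense open subset of $C$ the divisor $\Theta$ is
effective and $(Z,\Theta)$ is klt. For $P\in C$, let $\gamma_P$ be the largest
real number $\gamma$ such that $(Z,\Theta+\gamma g^*P)$ has non-negative log
discrepancies over a neighborhood of $P$. Then
$\deg M\geq\sum_P(1-\gamma_P)$.
\end{theorem}

\section{Semi-positivity}\label{sec:semipos}

\subsection{Curve base}

Assume that $B=C$ is a curve in Notation~\ref{not:setup}. Fix a closed point
$o\in U$ and write $(F,\Delta_F)$ for the fiber over it, so that
$L|_F\sim_\bQ L_F$. Set $\sE_m:=g_*\sO_Y(mL)$. Since $L$ is relatively ample over
$U$, the fiber of $\sE_m$ at $o$ is $R_m$ for all sufficiently divisible $m$. By
the facts recalled in Section~\ref{sec:growth}, the fibers at $o$ of the
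subbundles $\sF^a\sE_m$ form a filtration $\sF$. Its jumping numbers on $R_m$ are
the slopes of $\sE_m$.

\begin{proposition}\label{prop:curve}
In this situation set $b:=\deg N$. Assume that $L$ is nef, or that
$\alpha(F,\Delta_F)\geq1$. Then for all $p\geq1$,
\[
S^{(p)}(\sF)\leq\kappa_p(F,\Delta_F)\,b_+^p .
\]
If $L$ is nef, then moreover $b\geq0$.
\end{proposition}

\begin{proof}
Fix a point $o'\neq o$ of $C$, and set $F':=g^*o'$.

\smallskip
{\scshape Step 1: if $t>b$ and $\fb_m^t\neq0$, then
$m\cdot\lct(F,\Delta_F;\fb^t_m)\leq1$.}
Suppose that the inequality fails for some $m$. Then it fails for all multiples
of $m$. So we may assume that $m\geq2$ and that $k:=\lfloor mt\rfloor-2g_C>mb$.

The bundle $(\sF^{mt}\sE_m)(-ko')$ is globally generated. A general section of it
defines a divisor $G\in|mL-kF'|$ whose restriction to $F$ is a general member of
the linear system $\sF^{mt}R_m$. Hence $(F,\Delta_F+\frac1mG|_F)$ is klt. Put
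$\Theta:=\Gamma+\frac1mG$. By inversion of adjunction
\cite[Theorem 5.50]{KM98}, $(Y,\Theta)$ is klt over a neighborhood of $o$.
Moreover
\[
K_{Y/C}+\Theta\sim_\bQ g^*\bigl(N-\tfrac km\,o'\bigr).
\]
Let $P\in C$. By condition (\ref{itm:coeff}) of Notation~\ref{not:setup}, every
component of $g^*P$ has coefficient at least $1$ in $\Theta+g^*P$. So
$\gamma_P\leq1$ for all $P$, and Theorem~\ref{thm:cbf} gives $b-k/m\geq0$. This
contradicts the choice of $m$.

\smallskip
{\scshape Step 2: if $L$ is nef, then $\sF$ is non-negative.}
Choose an ample $\bQ$-divisor $A$ on $Y$ such that $L-A$ is ample on $F$. Then
$L-A$ is relatively ample over a neighborhood of $o$. Hence for some $a>0$, a
multiple of $L-A+aF'$ has no base point on $F$. For rational
$0<\varepsilon<1$ we have
\[
L+\varepsilon aF'=\varepsilon(L-A+aF')+\bigl((1-\varepsilon)L+\varepsilon A\bigr),
\]
and the last summand is ample. So $|m(L+\varepsilon aF')|$ has no base point on
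$F$ for some $m$. Its sections are homomorphisms
$\sO_C(-m\varepsilon a\,o')\to\sE_m$, and these factor through
$\sF^{-m\varepsilon a}\sE_m$. Therefore $\fb_m^{-\varepsilon a}=\sO_F$.

\smallskip
{\scshape Step 3: the case when $L$ is nef.}
Steps 1 and 2 together give $b\geq0$. Let $t>b$ and $\varepsilon>0$. If all
$\fb^t_m$ are zero, then $S^{(p)}(\sF)\leq t^p$. Otherwise, Step 1 and
\eqref{eq:lct} yield a prime divisor $E$ with
$\ord_E(\fb^t_\bullet)\geq A(E)/(1+\varepsilon)$. By
Lemma~\ref{lem:separation},
\[
S^{(p)}(\sF)\leq t^p(1+\varepsilon)^p\,\kappa_p(F,\Delta_F).
\]
Now let $t\to b$ and $\varepsilon\to0$.

\smallskip
{\scshape Step 4: the case when $\alpha(F,\Delta_F)\geq1$.}
It suffices to show that $\sF^{mt}R_m=0$ for $t>b$. Suppose that this space
contains a section $s\neq0$. Choose $x_0$ with $\sF^{mx_0}R_m=R_m$, and a
rational $0<\varepsilon<1$ such that
$t':=(1-\varepsilon)t+\varepsilon x_0>b$. As $R_m$ is base point free, for
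divisible $l$ the ideal $\fb^{t'}_{lm}$ contains the ideal of the divisor of
$s^{l(1-\varepsilon)}$. Hence
\[
lm\cdot\lct(F,\Delta_F;\fb^{t'}_{lm})\geq
\frac{\alpha(F,\Delta_F)}{1-\varepsilon}>1,
\]
contrary to Step 1.
\end{proof}

\subsection{Arbitrary base}

\begin{proposition}\label{prop:base}
In the situation of Notation~\textup{\ref{not:setup}}, let $H$ be an ample
$\bQ$-divisor on $B$, and set $b:=N\cdot H^{d-1}$ and $h:=H^d$.
\begin{enumerate}
\item\label{itm:base1} Let $1\leq p\leq d$. Assume that $L$ is nef and that
$\kappa_p(Y_t,\Gamma_t)\leq\kappa$ for a Zariski dense set of closed points. Then
$b\geq0$ and
\[
L^{n+p}\cdot g^*H^{d-p}\leq\kappa\binom{n+p}p\,v\,\frac{b^p}{h^{p-1}} .
\]
\item\label{itm:base2} Assume that $\alpha(Y_t,\Gamma_t)\geq1$ for a Zariski
dense set of closed points. Then
\[
\vol(L)\leq\binom{n+d}d\,v\,\frac{b_+^d}{h^{d-1}} .
\]
\end{enumerate}
\end{proposition}

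\begin{proof}
In case (\ref{itm:base2}) put $p:=d$ and $\kappa:=1$. Both statements are
invariant under scaling $H$, so we may assume that $H$ is very ample.

Cut $B$ successively by general members of $|H|$ to obtain
$B=B_d\supset\dots\supset B_1=:C$, and set $Y_j:=g^{-1}B_j$. By Bertini's theorem
each $Y_j$ is normal. It is connected, hence integral. By adjunction,
$K_{Y/B}+\Gamma$ restricts to $K_{Y_1/C}+\Gamma|_{Y_1}$.

The curve $C$ avoids any given closed subset of codimension at least $2$, and it
meets the divisorial components of $B\setminus U$ transversally at general
points. Hence every vertical prime divisor of $Y_1$ over $C\setminus U$ is a
reduced component of the restriction of a prime divisor of $Y$ that maps onto a
divisor of $B$. The two have the same coefficient in the boundary and the same
multiplicity in the fiber. So $Y_1\to C$ is again as in
Notation~\ref{not:setup}, with $\deg N|_C=b$.

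The curves $C$ obtained in this way sweep out a dense constructible subset of
$B$. We may therefore assume that $C$ contains a point $o\in U$ of the given
dense set. Let $\mu_{m,i}$ be the slopes of the direct image $\sE_m$ of
$\sO_{Y_1}(mL)$ on $C$. Proposition~\ref{prop:curve} shows that $b\geq0$ in case
(\ref{itm:base1}), and that in both cases
\begin{equation}\label{eq:moment}
\limsup_{m\to\infty}\frac1{N_m}\sum_i\Bigl(\frac{\mu_{m,i}}m\Bigr)_+^p
\leq\kappa\,b_+^p .
\end{equation}

For a Cartier divisor $D$ on $Y$ and $j\geq2$, filtering sections by their order
along $Y_{j-1}$ gives
$h^0(Y_j,D)\leq\sum_{k\geq0}h^0(Y_{j-1},D-kg^*H)$. We apply this $p-1$ times, and
then use Lemma~\ref{lem:count}:
\[
h^0(Y_p,mL)\leq\sum_{j\in\bN^{p-1}}h^0\bigl(C,\sE_m(-|j|H)\bigr)
\leq\frac1{p!\,h^{p-1}}\sum_i\bigl(\mu_{m,i}+1+(p-1)h\bigr)_+^p .
\]
By Minkowski's inequality, adding a constant to all the $\mu_{m,i}$ does not
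change the left side of \eqref{eq:moment}. Since $N_m=vm^n/n!+O(m^{n-1})$, we
obtain
\[
\vol(L|_{Y_p})\leq\kappa\,\frac{(n+p)!}{n!\,p!}\,v\,\frac{b_+^p}{h^{p-1}} .
\]
This proves (\ref{itm:base2}). If $L$ is nef, then the left side equals
$L^{n+p}\cdot g^*H^{d-p}$, which proves (\ref{itm:base1}).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section $T_0$, $E_0$, $B$, $Y$ and $\Gamma$ are as in
Lemma~\ref{lem:models}, and $N_0:=E_0-K_{T_0}$. Since $E_0$ is exceptional,
$\rho_{0*}N_0=-K_T$. In particular
\begin{equation}\label{eq:push}
\vol(N_0)\leq\vol(-K_T).
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(\ref{itm:bound})} and of
Theorem~\textup{\ref{thm:alpha}(\ref{itm:alpha1})}]
For the second theorem put $\kappa:=1$. For every model $B$ we apply
Proposition~\ref{prop:base} with $p=d$ and $N=\rho^*N_0$, so that
$L=-\pi^*(K_X+\Delta)$. We get
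\begin{equation}\label{eq:allH}
\vol(-K_X-\Delta)\leq\kappa\binom{n+d}d\,v\,
\frac{(\rho^*N_0\cdot H^{d-1})_+^d}{(H^d)^{d-1}}
\end{equation}
for all ample $\bQ$-divisors $H$ on $B$. It remains to choose $B$ and $H$.

Fix an ample divisor $A$ on $T_0$. Let $s_0$ be the infimum of the $s\geq0$ for
which $N_0+sA$ is big, and let $s>s_0$ be rational. By Fujita approximation and
the orthogonality estimate \cite[Theorem 4.1]{BDPP13}, there are models $B$ and
decompositions $\rho^*(N_0+sA)\sim_\bQ H+G$, with $H$ ample and $G$ effective,
such that
\[
H^d\to\vol(N_0+sA)\qquad\text{and}\qquad G\cdot H^{d-1}\to0 .
\]
As $\rho^*N_0\cdot H^{d-1}\leq H^d+G\cdot H^{d-1}$, we may replace the fraction in
\eqref{eq:allH} by $\vol(N_0+sA)$.

When $s\to s_0$, this number tends to $\vol(N_0+s_0A)$. The limit equals
$\vol(N_0)$, because both numbers vanish if $s_0>0$. We conclude by
\eqref{eq:push}.
\end{proof}

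\begin{proof}[Proof of Theorem~\textup{\ref{thm:cycles}}]
Apply Proposition~\ref{prop:base}(\ref{itm:base1}) with $B=T_0$, $N=N_0$, and the
ample divisor $\rho_0^*H+\varepsilon A$, where $A$ is ample on $T_0$. Let
$\varepsilon\to0$, and note that $N_0\cdot\rho_0^*H^{d-1}=-K_T\cdot H^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:CM}}]
Choose a divisor $A$ on $T$ such that $M:=-(K_{X/T}+\Delta)+f^*A$ is nef. Set
$N_1:=N_0+\rho_0^*(K_T+A)$, so that $\rho_{0*}N_1=A$. With $N=\rho^*N_1$ in
Notation~\ref{not:setup} we have $L=\pi^*M$.

Let $X_1$ be the main component of $X\times_TT_0$. Let $D$ be the divisor class
on $T_0$ obtained by pushing forward $(M|_{X_1})^{n+1}$. As $X_1$ is flat over
$T_0$, this push-forward commutes with the base change $\rho$
\cite[Chapter 6]{Ful98}. Moreover $X_1\times_{T_0}B$ is integral and birational
to $Y$. Hence $g_*(L^{n+1})=\rho^*D$.

The general fiber is $K$-semistable, so it has $\kappa_1=1$.
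Proposition~\ref{prop:base}(\ref{itm:base1}) with $p=1$ gives
\[
\rho^*\bigl((n+1)vN_1-D\bigr)\cdot H^{d-1}\geq0
\]
for all $B$ and all ample $H$ on $B$. By \cite[Theorem 2.2]{BDPP13}, this means
that $(n+1)vN_1-D$ is pseudo-effective. So is its push-forward to $T$, which is
$(n+1)vA-f_*(M^{n+1})=\lambda_{f,\Delta}$.
\end{proof}

\section{Boundedness of the volume}\label{sec:volume}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:Kss}}]
Let $G$ be a non-negative concave function on a convex body in $\bR^n$.
Berwald's inequality \cite{Ber47} states that
\[
\binom{n+d}d\int G^d\leq\Bigl((n+1)\int G\Bigr)^d,
\]
where the integrals are taken with respect to the normalized Lebesgue measure.
By the description of $\nu_E$ in Section~\ref{sec:moments}, every prime divisor
$E$ over a $K$-semistable Fano pair therefore satisfies
\[
\binom{n+d}dS^{(d)}(E)\leq(n+1)^dS^{(1)}(E)^d\leq(n+1)^dA(E)^d .
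\]
Also $\binom{n+d}d\leq(n+1)^d$. Hence $\binom{n+d}d\kappa_d\leq(n+1)^d$, and the
first inequality follows from Theorem~\ref{thm:main}(\ref{itm:bound}). The second
one is the bound $v\leq(n+1)^n$ for $K$-semistable Fano pairs \cite{Fuj18},
\cite[Proposition 4.6]{LL19}.

Now let $T$ be smooth with $-K_T$ nef, and let
\begin{equation}\label{eq:bundle}
X:=\bP_T\bigl(\sO_T^{\oplus n}\oplus\sO_T(-K_T)\bigr).
\end{equation}
Its tautological class $\zeta$ is nef. We have $-K_X=(n+1)\zeta$ and
$\zeta^{n+d}=(-K_T)^d$. So $\vol(-K_X)=(n+1)^{n+d}\vol(-K_T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:towers}}]
Nefness of the anticanonical divisor descends along smooth surjective morphisms
of projective manifolds \cite{FG14}. So every $-K_{X_i}$ is nef. Let $n_i$ be the
relative dimension of $X_i\to X_{i-1}$. By \cite{Fuj18} and
Corollary~\ref{cor:Kss},
\[
\vol(-K_X)\leq\prod_i(n_i+1)^{\dim X_i}.
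\]
A step of relative dimension $n$ over a base of dimension $d\geq0$ contributes
the factor $(n+1)^{n+d}$. We compare it with $2^{(d+1)+\dots+(d+n)}$.
\begin{itemize}
\item For $n=1$ the two numbers are equal.
\item For $n\geq3$ the first is at most the second, since $n+1\leq2^{(n+1)/2}$.
\item For $n=2$ their ratio is $\frac98(\frac34)^d$, which exceeds $1$ only if
$d=0$.
\end{itemize}
Multiplying these estimates gives the bound. It is attained by starting from
$\bP^2$ and applying \eqref{eq:bundle} repeatedly with $n=1$.
\end{proof}

\section{Examples}\label{sec:examples}

The remaining statements follow from one construction.

\begin{example}\label{ex:main}
Let $(F,\Delta_F)$ be a Fano pair of dimension $n$ and volume $v$. Let $E$ be an
lc place of a complement, and let $j\geq1$ be an integer. Set $w:=j\ord_E$ and
$A(w):=jA(E)$. By \cite[Theorem A.2]{BLX22}, $w$ is induced by a normal test
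configuration $(\sX,\sD)\to\bA^1=\Spec\bC[z]$ with the following properties:
\begin{itemize}
\item the central fiber $\sX_0$ is integral,
\item the pair $(\sX,\sD+\sX_0)$ is lc, and
\item the divisor $-(K_\sX+\sD)$ is $\bQ$-Cartier and ample over $\bA^1$.
\end{itemize}
In particular $(\sX,\sD)$ is klt. The valuation $\ord_{\sX_0}$ is the Gauss
extension of $w$ with $\ord_{\sX_0}(z)=1$. Its log discrepancy over
$(F,\Delta_F)\times\bA^1$ is $A(w)+1$. So for $s\in R_m$, the rational section
$z^ks$ of $-m(K_{\sX/\bA^1}+\sD)$ is regular if and only if
\begin{equation}\label{eq:regular}
k+w(s)\geq mA(w).
\end{equation}

Fix positive integers $a_1,\dots,a_d$ with $a_1=1$, and put
$q:=1+a_1+\dots+a_d$. Let $\bG_m$ act on $\sX\times\bA^d$ so that $z$ has weight
$1$ and the coordinates $u_i$ of $\bA^d$ have weights $a_i$. Let $W$ be the
complement of the locus $\{z=u_1=\dots=u_d=0\}$. It is equivariantly projective
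over $\bA^{d+1}\setminus\{0\}$. Taking quotients, we get a fibration
\[
f\colon X:=W/\bG_m\longrightarrow T:=\bP(1,a_1,\dots,a_d).
\]
Let $\Delta$ be the boundary induced by $\sD\times\bA^d$. Over $\{z\neq0\}$ all
fibers are isomorphic to $(F,\Delta_F)$. The action on $W$ has finite
stabilizers, and it is free outside the locus $\{z=u_1=0\}$, which has
codimension at least $2$. Hence $(X,\Delta)$ is klt. For the same reason, the
sections of $-m(K_X+\Delta)$ are the invariant sections of
$-m(K_{\sX\times\bA^d}+\sD\times\bA^d)$.

The space of all sections of the latter divisor is spanned by the elements
\begin{equation}\label{eq:sections}
z^ks\,u^\beta\,(\partial_z\wedge\partial_{u_1}\wedge\dots\wedge\partial_{u_d})^m,
\qquad s\in R_m,\quad\beta\in\bN^d,
\end{equation}
that satisfy \eqref{eq:regular}. The weight of such an element is
$k+a\cdot\beta-mq$. Therefore
\[
h^0\bigl(X,-m(K_X+\Delta)\bigr)=\sum_{\beta\in\bN^d}
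\dim\bigl\{s\in R_m\bigm| w(s)\geq a\cdot\beta-m(q-A(w))\bigr\}.
\]
We count the lattice points $\beta$ for each element of a basis adapted to $w$,
and we let $m\to\infty$. This gives the first of the two formulas
\begin{equation}\label{eq:volX}
\vol(-K_X-\Delta)=\binom{n+d}d\frac{v}{a_1\cdots a_d}
\int\bigl(jx+q-jA(E)\bigr)_+^d\,d\nu_E(x),
\qquad
\vol(-K_T)=\frac{q^d}{a_1\cdots a_d}.
\end{equation}

\emph{We claim that $-(K_X+\Delta)$ is ample if $q>A(w)$.} Take an element
$\varsigma$ of the form \eqref{eq:sections} with $\beta=0$ and with equality in
\eqref{eq:regular}. Its weight is $m(A(w)-q)-w(s)$, which is negative. Let $y$ be
one of $z,u_1,\dots,u_d$. As $y$ has positive weight, a product of positive
powers of $\varsigma$ and $y$ is invariant. The locus in $W$ where this product
does not vanish is affine, and so is its quotient in $X$. These open sets cover
$X$, since the sections $\varsigma$ span the sections of $-m(K_\sX+\sD)$ over
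$\bC[z]$. This proves the claim.
\end{example}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(\ref{itm:sharp})}]
If $\kappa<1$, take the product $(F,\Delta_F)\times\bP^d$. Otherwise
$\kappa_d(F,\Delta_F)>1$. By Proposition~\ref{prop:complement} there is an lc
place $E$ of a complement such that $S^{(d)}(E)>\kappa A(E)^d$.

Let $j$ be such that $jA(E)$ is an integer at least $d$. As $d\geq2$, we can take
the weights
\[
(a_1,\dots,a_d)=(1,\dots,1,\ jA(E)-d+1)
\]
in Example~\ref{ex:main}. Then $q=jA(E)+1$, so $(X,\Delta)$ is a Fano pair. By
\eqref{eq:volX},
\[
\frac{\vol(-K_X-\Delta)}{\binom{n+d}d\,v\,\vol(-K_T)}
=\int\Bigl(\frac{jx+1}{jA(E)+1}\Bigr)^dd\nu_E(x).
\]
As $j\to\infty$, the right side tends to $S^{(d)}(E)/A(E)^d>\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:alpha}(\ref{itm:alpha2})}]
For every prime divisor over $F$, the numbers $(S^{(p)})^{1/p}$ tend to $\tau$ as
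$p\to\infty$. As $\alpha(F,\Delta_F)<1$, we thus have $\kappa_p(F,\Delta_F)>1$
for some $p$. By Proposition~\ref{prop:complement}, there is an lc place $E$ of a
complement with $S^{(p)}(E)>A(E)^p$. In particular
$\int(x-A(E))_+\,d\nu_E>0$.

Apply Example~\ref{ex:main} with $d=1$, so that $T=\bP^1$ and $q=2$. By
\eqref{eq:volX},
\[
\vol(-K_X-\Delta)\geq j\,(n+1)\,v\int\bigl(x-A(E)\bigr)_+\,d\nu_E(x),
\]
and the right side tends to infinity with $j$.
\end{proof}

\end{document}
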